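\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\UT}{\mathrm{UT}}
\DeclareMathOperator{\emb}{emb}
\DeclareMathOperator{\exc}{exc}

\title{Upper tails and entropic stability without high moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a polynomial of bounded degree, with nonnegative coefficients, in independent Bernoulli variables. Harel, Mousset, and Samotij proved that if $X$ has few `cores', then its logarithmic upper tail probability is governed by the cheapest way of raising its mean by planting a set. We give a one-page proof of this theorem, at its original strength, in which the choice of one extremal set replaces the computation of high moments. We also give short proofs of the principal applications, to arithmetic progressions, cliques, and regular graphs. These cover the whole localised regime and include the later theorem of Basak and Basu.
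\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be the random subset of $[N]=\{1,\dots,N\}$ that contains each element independently with probability $p$, and let $Y_J$ be the indicator of the event $J\subseteq R$. Consider a nonzero polynomial
\begin{equation}\label{eq:X}
 X=\sum_{J\subseteq[N],\ |J|\le d}\lambda_JY_J,\qquad\lambda_J\ge0 .
\end{equation}
The two standard examples are the number of $k$-term arithmetic progressions in $R$ and the number of copies of a fixed graph in $G_{n,p}$. The upper tail problem asks for the probability of the event
\[
 \UT=\{X\ge(1+\delta)\E[X]\}.
\]
One way to bring about this event is to plant a set $I$ in $R$, which has probability $p^{|I|}$. Write $\Pr_I$ and $\E_I$ for probability and expectation conditioned on $I\subseteq R$. The cost of the best planting is
\[
 \Phi_X(\delta)=\min\big\{|I|\log(1/p): I\subseteq[N],\ \E_I[X]\ge(1+\delta)\E[X]\big\}.
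\]

For subgraph counts, Janson, Oleszkiewicz, and Ruci\'nski~\cite{JOR} used high moments to determine $\log\Pr(\UT)$ up to a factor of order $\log(1/p)$. The correct order was found by Chatterjee~\cite{Cha} for triangles, by DeMarco--Kahn~\cite{DK} for cliques, and by Warnke~\cite{War} for progressions. Sharp asymptotics for $p\to0$ first came from the theory of Chatterjee--Dembo~\cite{CD}, whose variational problems were solved in~\cite{BGLZ,BGSZ,LZ2}. That theory does not reach the smallest densities.

The main result of Harel, Mousset, and Samotij~\cite[Theorem~3.1]{HMS}, restated here as Theorem~\ref{thm:main}, does reach them. It says that $-\log\Pr(\UT)$ is approximately $\Phi_X(\delta)$, provided that certain plantings, called \emph{cores}, are not too numerous. This proviso is called \emph{entropic stability}. The central step is to show that $\UT$ is almost covered by small plantings. In~\cite{HMS} this is done by bounding a high moment of $X$ on the event that no such planting appears, using an induction that carries a family of auxiliary indicators. The later papers~\cite{BB,CHMS,HMS2} rely on the same moment argument, and we know of no other proof.

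Our proof needs no moments beyond the first and no induction. Given an event $\cB\subseteq\UT$, we take the set $I$ that maximises $e^{-\eta|I|}\Pr_I(\cB)$, for a small $\eta>0$. Once $I$ is planted, conditioning on $\cB$ can raise the mean of a monomial by a factor of at most $e^{\eta d}$. Since $X$ is large on $\cB$, the planting must already have made the mean of $X$ large. Extremal choices of this kind are familiar from communication complexity~\cite{GLMWZ}, the sunflower problem~\cite{ALWZ}, and especially the spread approximations of Kupavskii--Zakharov~\cite{KZ}; we have not seen one used for upper tails. The other steps (planting, pruning, and a union bound) are streamlined versions of those in~\cite{HMS} and are proved here in full.

Much of the length of~\cite{HMS} lies in applying the theorem, so we simplify that part too. The only nonstandard tool we quote is Finner's form of H\"older's inequality, and it is needed only for graphs.

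\subsection{Arithmetic progressions}
The first application is~\cite[Theorem~1.3]{HMS}.

\begin{theorem}\label{thm:ap}
Fix $k\ge3$ and $\delta>0$, and let $X$ count the $k$-term arithmetic progressions in $R$. If $N^{-1}\log N\ll p^{k/2}\ll1$, then
\[
 -\log\Pr(\UT)=\big(\sqrt\delta+o(1)\big)Np^{k/2}\log(1/p).
\]
\end{theorem}

We encode a core by a random sample of its elements. This idea is sketched in~\cite[Section~4.1]{HMS} under a stronger assumption on $p$. For the full range, that paper turns to random orderings and a hypergeometric Janson inequality. We show that one sample of constant density and Chebyshev's inequality suffice.

\subsection{Cliques and regular graphs}
Let $P_H(x)=\sum_Ax^{|A|}$, where $A$ runs over the independent sets of $H$, and let $\{z\}$ denote the fractional part of $z$.

\begin{theorem}\label{thm:H}
Fix $\delta>0$ and a connected $\Delta$-regular graph $H$ with $v$ vertices, where $\Delta\ge2$, and let $X$ count the copies of $H$ in $G_{n,p}$. Suppose that $n^{-1}(\log n)^{1/(v-2)}\ll p^{\Delta/2}\ll1$ and $np^\Delta\to c\in[0,\infty]$. Then
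\[
 -\log\Pr(\UT)=\big(\rho(\delta)+o(1)\big)n^2p^\Delta\log(1/p)
\]
in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item If $c=0$, with $\rho(\delta)=\delta^{2/v}/2$.
\item If $c=\infty$, with $\rho(\delta)=\min\{\delta^{2/v}/2,\theta\}$, where $\theta>0$ solves $P_H(\theta)=1+\delta$.
\item If $0<c<\infty$ and $H=K_r$, with
\[
 \rho(\delta)=\min_{0\le t\le1}\left(\frac{((1-t)\delta)^{2/r}}2+\frac{\lfloor t\delta c/r\rfloor+\{t\delta c/r\}^{1/(r-1)}}c\right).
\]
\end{enumerate}
\end{theorem}

This contains Theorems~1.5 and~1.7 of~\cite{HMS}. For general $H$ in the full range of $p$, it is due to Basak and Basu~\cite{BB}. The earlier proofs count cores by classifying the subgraphs of $H$ that can contribute through a given edge~\cite{HMS}, and need a chaining argument at the lowest densities~\cite{BB}. We avoid both by applying Finner's inequality to a single weighted graph, and by bounding the number of copies of $H$ in $G$ in terms of $e_G-\Delta v_G/2$.

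\subsection{Organisation of the paper}
Section~\ref{sec:main} proves the main theorem and uses nothing from later sections. Section~\ref{sec:ap} treats progressions. Section~\ref{sec:tools} collects the graph-theoretic lemmas, from which Theorem~\ref{thm:H} is deduced in Section~\ref{sec:H}.

\subsection{Notation}
Throughout, $L=\log(1/p)$. We use the conventions $\min\varnothing=\infty$ and $e^{-\infty}=1/\infty=0$. A graph $G\subseteq K_n$ is identified with its edge set; it has $e_G$ edges and $v_G$ nonisolated vertices. We write $\hom(J,G)$ and $\emb(J,G)$ for the numbers of homomorphisms and injective homomorphisms from $J$ to $G$. In Sections~\ref{sec:ap}--\ref{sec:H}, $N$ and $n$ are large, and implicit constants may depend on all fixed parameters.

\section{The main result: entropic stability from one extremal choice}\label{sec:main}

Fix a positive integer $d$ and real numbers $\delta>0$ and $0<\eps<1/2$. Let $X$ be as in~\eqref{eq:X} and set
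\[
 K=\frac{8d(1+\delta)+4\log(3/\eps^3)}{\eps^2},\qquad \Phi_\pm=\Phi_X(\delta\pm\eps).
\]
Note that $\Phi_-\le\Phi_+$ and $\Phi_+>0$; either may be infinite. Following~\cite{HMS}, call $I\subseteq[N]$ a \emph{core} if
\begin{enumerate}[label=(C\arabic*)]
\item $\E_I[X]\ge(1+\delta-\eps)\E[X]$,
\item $|I|\le K\Phi_+$, and
\item $\E_I[X]-\E_{I\setminus\{i\}}[X]\ge\E[X]/(K\Phi_+)$ for every $i\in I$.
\end{enumerate}

\begin{theorem}[{\cite[Theorem~3.1]{HMS}}]\label{thm:main}
Assume that $0<p\le1-\eps$, that $\Phi_-\ge KL$, and that for each $m$ at most $(1/p)^{\eps m/2}$ cores have size $m$. Then
\begin{equation}\label{eq:rate}
 (1-\eps)\Phi_-\le-\log\Pr(\UT)\le(1+\eps)\Phi_+
\end{equation}
and
\begin{equation}\label{eq:structure}
 \Pr\big(\UT\text{ and $R$ contains no core $I$ with }|I|L\le(1+\eps)\Phi_+\big)\le\eps\Pr(\UT).
\end{equation}
\end{theorem}

The following lemma replaces the moment argument.

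\begin{lemma}\label{lem:key}
Let $\eta>0$ and let $\cB$ be an event of positive probability on which $X\ge t$. Then some $I\subseteq[N]$ satisfies
\[
 \Pr_I(\cB)\ge e^{\eta|I|}\Pr(\cB)\qquad\text{and}\qquad\E_I[X]\ge e^{-\eta d}t.
\]
\end{lemma}

\begin{proof}
Choose $I$ to maximise $e^{-\eta|I|}\Pr_I(\cB)$. Comparing $I$ with $\varnothing$ gives the first inequality. Comparing $I$ with $I\cup J$ gives $\Pr_{I\cup J}(\cB)\le e^{\eta d}\Pr_I(\cB)$ whenever $|J|\le d$. Hence
\[
 t\,\Pr_I(\cB)\le\E_I[X\mathbf 1_\cB]=\sum_J\lambda_J\E_I[Y_J]\,\Pr_{I\cup J}(\cB)\le e^{\eta d}\,\E_I[X]\,\Pr_I(\cB).\qedhere
\]
\end{proof}

The next lemma holds without the three assumptions of the theorem.

\begin{lemma}\label{lem:two}
We have $\Pr(\UT\text{ and $R$ contains no core})\le e^{-2\Phi_+}$ and $\Pr(\UT)\ge\eps p^de^{-\Phi_+}$.
\end{lemma}

\begin{proof}
Let $\cB$ be the first event and suppose that $\Pr(\cB)>e^{-2\Phi_+}$. Apply Lemma~\ref{lem:key} with $t=(1+\delta)\E[X]$ and $\eta=\eps/(2d(1+\delta))$. The resulting set $I$ has $|I|\le2\Phi_+/\eta\le\eps K\Phi_+/2$ and $\E_I[X]\ge(1+\delta-\eps/2)\E[X]$. Therefore
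\begin{equation}\label{eq:prune}
 \frac{\E_I[X]}{\E[X]}\ge1+\delta-\eps+\frac{|I|}{K\Phi_+}.
\end{equation}
A minimal subset of $I$ satisfying~\eqref{eq:prune} is a core: (C1) and (C2) are immediate, and (C3) holds because removing any element violates~\eqref{eq:prune}. So $\cB$ cannot occur when $I\subseteq R$, which contradicts $\Pr_I(\cB)>0$.

For the second bound we may assume that $\Phi_+$ is finite. Let $I$ attain it. Since $X\le\sum_J\lambda_J\le p^{-d}\E[X]$,
\[
 (1+\delta+\eps)\E[X]\le\E_I[X]\le(1+\delta)\E[X]+p^{-d}\E[X]\,\Pr_I(\UT).
\]
Thus $\Pr(\UT)\ge p^{|I|}\Pr_I(\UT)\ge e^{-\Phi_+}\eps p^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $L\ge\eps$ and $\Phi_-\ge KL$, the choice of $K$ gives $e^{\eps\Phi_+/4}\ge e^{\eps\Phi_-/4}\ge3\eps^{-3}p^{-d}$. By Lemma~\ref{lem:two},
\begin{equation}\label{eq:lower}
 \Pr(\UT)\ge3\eps^{-2}e^{-(1+\eps/4)\Phi_+},
\end{equation}
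which implies the upper bound in~\eqref{eq:rate}.

For $0\le z\le2\Phi_+$, Lemma~\ref{lem:two} and a union bound over cores give
\[
 \Pr\big(\UT\text{ and $R$ contains no core $I$ with }|I|L<z\big)
 \le e^{-2\Phi_+}+\sum_{m\ge z/L}p^{(1-\eps/2)m}\le\frac3\eps\,e^{-(1-\eps/2)z},
\]
where we used $1-p^{1-\eps/2}\ge1-\sqrt p\ge\eps/2$. By (C1), no core has $|I|L<\Phi_-$. Taking $z=\Phi_-$ and using $3/\eps\le e^{\eps\Phi_-/4}$ therefore proves the lower bound in~\eqref{eq:rate}. Taking $z=(1+\eps)\Phi_+$ and using $(1-\eps/2)(1+\eps)\ge1+\eps/4$, we see that the left side of~\eqref{eq:structure} is at most $3\eps^{-1}e^{-(1+\eps/4)\Phi_+}$. By~\eqref{eq:lower}, this is at most $\eps\Pr(\UT)$.
\end{proof}

\section{Arithmetic progressions in a random set}\label{sec:ap}

Assume the hypotheses of Theorem~\ref{thm:ap} and put $M=Np^{k/2}$. Then $1\ll L\le\log N\ll M$ and $\E[X]\sim M^2/(2k-2)$. The theorem follows from Theorem~\ref{thm:main} and the next two propositions, on letting $\eps\to0$.

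\begin{proposition}\label{prop:apPhi}
For each fixed $\delta>0$, we have $\Phi_X(\delta)=(\sqrt\delta+o(1))ML$.
\end{proposition}

\begin{proposition}\label{prop:apcount}
If $\eps<\min\{\delta,1/2\}$ is fixed, then for each $m$ at most $(1/p)^{\eps m/2}$ cores have size $m$.
\end{proposition}

Let $A(I)$ be the number of $k$-term progressions in $I$, and let $A(I;i)$ be the number of those in $I\cup\{i\}$ that contain $i$. One element of $[N]$ lies in at most $kN$ progressions, and two elements lie together in at most $k^2$. Sort the progressions that meet $I$ according to whether they do so in $k$ elements, in $2$ to $k-1$ elements, or in one. Since $Np^{k-1}\le M\sqrt p$, we get
\begin{align}
 (1-p^k)A(I)\le\E_I[X]-\E[X]&\le A(I)+k^2|I|^2p+k|I|M\sqrt p,\label{eq:apglobal}\\
 \E_I[X]-\E_{I\setminus\{i\}}[X]&\le A(I;i)+k^2|I|p+kM\sqrt p\qquad(i\in I).\label{eq:aplocal}
\end{align}

\subsection{The value of $\Phi_X$}
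Intervals maximise $A(I)$ among sets of a given size~\cite{BGSZ,GS}. We need only an asymptotic form, which we get by unrolling the induction of~\cite{BGSZ}.

\begin{proof}[Proof of Proposition~\ref{prop:apPhi}]
Cut $I$ into consecutive blocks $B_1,\dots,B_{k-1}$, each of size at most $\lceil|I|/(k-1)\rceil$. Given a progression $a_1<\dots<a_k$ in $I$, let $j\le k-1$ be the largest index with $a_j\in B_j\cup\dots\cup B_{k-1}$. Then $a_j,a_{j+1}\in B_j$, and this pair determines $j$ and hence the progression. So
\[
 A(I)\le\sum_j\binom{|B_j|}2\le\frac{|I|^2}{2k-2},
\]
and long intervals attain this bound asymptotically. For $|I|=O(M)$, \eqref{eq:apglobal} reads $\E_I[X]-\E[X]=A(I)+o(M^2)$. The proposition follows.
\end{proof}

\subsection{Counting cores}

\begin{proof}[Proof of Proposition~\ref{prop:apcount}]
By Proposition~\ref{prop:apPhi}, (C1), and (C2), we may assume that $m=\Omega(M)$ and $m=O(ML)$. The last two terms of~\eqref{eq:aplocal} are then $o(M/L)$. By (C3), there is a constant $\gamma>0$ such that each element $i$ of a core $I$ satisfies
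\[
 A(I;i)\ge D:=\gamma M/L,
\]
and $D\to\infty$. Put $q=\eps/(5k)$, and for $S\subseteq[N]$ with $|S|\le m$ define
\[
 C(S)=\{i\in[N]:A(S;i)\ge q^{k-1}D/2\}.
\]
A progression counted by $A(S;i)$ has at least two elements in $S$. Hence $\sum_iA(S;i)\le k^3m^2$ and $|C(S)|=O(m^2/D)=O(mL^2)$.

Let $I$ be a core of size $m$, and form $S$ by keeping each element of $I$ independently with probability $q$. For $i\in I$, the variable $A(S;i)$ has mean at least $q^{k-1}D$. It is a sum of indicators, each correlated with at most $k^3$ of the summands, so its variance is at most $k^3$ times its mean. Chebyshev's inequality gives $\Pr(i\notin C(S))\le4k^3/(q^{k-1}D)\le q$. Thus some $S\subseteq I$ has $|S|+|I\setminus C(S)|\le2qm$.

We can now specify $I$ by giving $S$, then $I\setminus C(S)$, and then $I\cap C(S)$. Since $\sum_{j\le b}\binom aj\le(ea/b)^b$ for $0<b\le a$, and $N/m=O(p^{-k/2})$, the number of possibilities is at most
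\[
 \Big(\frac{eN}{2qm}\Big)^{4qm}L^{O(m)}\le(1/p)^{(2kq+o(1))m}\le(1/p)^{\eps m/2}.\qedhere
\]
\end{proof}

\section{Counting weighted homomorphisms}\label{sec:tools}

From now on, assume the hypotheses of Theorem~\ref{thm:H} and put $M=n^2p^\Delta$. Then $n^vp^{e_H}=M^{v/2}$ and $1\ll L\le\log n\ll M^{v/2-1}$.

\begin{theorem}[Finner~\cite{Fin}]\label{thm:finner}
Let $\Omega$ and $B$ be finite sets, and let $B_1,\dots,B_\ell\subseteq B$ cover each element of $B$ exactly $\Delta$ times. For all functions $f_j\colon\Omega^{B_j}\to[0,\infty)$,
\[
 \sum_{z\in\Omega^B}\prod_jf_j(z|_{B_j})\le\prod_j\Big(\sum_{z\in\Omega^{B_j}}f_j(z)^\Delta\Big)^{1/\Delta}.
\]
\end{theorem}

This inequality was brought to the upper tail problem by Lubetzky--Zhao~\cite{LZ1}. As a first use, let $J\subseteq H$ have no isolated vertices. Attach the indicator of $G$ to each edge of $J$, and attach $\Delta-\deg_Ja$ copies of the indicator of the nonisolated vertices of $G$ to each vertex $a$. Since $v_G\le2e_G$, we obtain
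\begin{equation}\label{eq:hom}
 \hom(J,G)\le(2e_G)^{v_J-e_J/\Delta},\qquad\text{and in particular}\qquad\hom(H,G)\le(2e_G)^{v/2}.
\end{equation}

\subsection{A local bound}
Given $G\subseteq K_n$ and $x,y\in[n]$, put $w_{xy}=1$ if $xy\in G$ and $w_{xy}=p$ otherwise; pairs with $x=y$ count as non-edges. The \emph{weight} of a map $\varphi\colon V(H)\to[n]$ is $w(\varphi)=\prod_{ab\in E(H)}w_{\varphi(a)\varphi(b)}$. Thus $\E[X]=\Theta(M^{v/2})$ and
\begin{equation}\label{eq:weight}
 \frac{\E_G[X]}{\E[X]}=\frac{1+o(1)}{M^{v/2}}\sum_{\varphi\text{ injective}}w(\varphi).
\end{equation}
Define
\[
 s_x=\sum_yw_{xy}^\Delta,\qquad s=\sum_xs_x,\qquad\mu_{xy}=\frac{w_{xy}^\Delta}s,\qquad\nu_{xy}=\frac{s_xs_y}{s^2}.
\]
Then $M\le s\le M+2e_G$. Both $\mu$ and $\nu$ are probability measures on $[n]^2$ with marginals $s_x/s$, and $\nu$ depends only on the degree sequence of $G$.

The next lemma is a weighted form of~\cite[Lemma~5.7]{HMS}; see also~\cite{BRC}, where Finner's inequality is applied to cores. The weights let us treat all subgraphs of $H$ at once.

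\begin{lemma}\label{lem:local}
For $ab\in E(H)$ and $x,y\in[n]$, the maps with $\varphi(a)=x$ and $\varphi(b)=y$ have total weight at most $s^{v/2}\mu_{xy}^{1/\Delta}\nu_{xy}^{1-1/\Delta}$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:finner} to the sum over the images of the other $v-2$ vertices. The $\Delta-1$ other edges at $a$ each contribute $s_x^{1/\Delta}$, those at $b$ each contribute $s_y^{1/\Delta}$, and the remaining $\Delta v/2-2\Delta+1$ edges each contribute $s^{1/\Delta}$. The result is $w_{xy}(s_xs_y)^{1-1/\Delta}s^{v/2-2+1/\Delta}$, which equals the stated bound.
\end{proof}

\subsection{A decomposition}
By Lemma~\ref{lem:local}, only pairs on which $\mu$ and $\nu$ are comparable matter. This separates $G$ into a clique-like part and a hub-like part. The proof borrows two devices: following degrees along the edges of $H$, from~\cite[Section~7]{HMS}, and choosing a degree threshold by pigeonhole, as in~\cite{BB,BGLZ}.

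\begin{lemma}\label{lem:split}
If $e_G=O(M)$, there is a partition $[n]=U\cup V\cup T$ with $|U|=o(\sqrt M)$ and $|V|=o(M)$ such that, apart from maps of total weight $o(M^{v/2})$, every map $V(H)\to[n]$ has one of two types:
\begin{enumerate}[label=(\Roman*)]
\item each edge of $H$ goes to an edge of $G[V]$;
\item each edge of $H$ goes either to an edge of $G$ between $U$ and $T$ or to a non-edge inside $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Here $s=\Theta(M)$. Let $\omega=\lfloor\min\{L,\log M\}^{1/3}\rfloor$, so that $\omega\to\infty$. Call a pair $(x,y)$ \emph{balanced} if $|\log(\nu_{xy}/\mu_{xy})|\le\omega$. Any other pair satisfies $\mu_{xy}^{1/\Delta}\nu_{xy}^{1-1/\Delta}\le e^{-\omega/\Delta}(\mu_{xy}+\nu_{xy})$. By Lemma~\ref{lem:local}, the maps that send some edge to an unbalanced pair have total weight $o(M^{v/2})$, and we discard them.

Put $h(x)=\log(s_x/\sqrt s)$. Since $s_x\ge np^\Delta$, we have $h(x)\ge-\Delta L/2-O(1)$. A balanced edge of $G$ satisfies $|h(x)+h(y)|\le\omega$. A balanced non-edge satisfies $h(x)+h(y)\le-\Delta L+\omega$, so both of its values of $h$ lie between $-\Delta L/2-O(1)$ and $-\Delta L/2+\omega+O(1)$. In either case $|h(x)|$ and $|h(y)|$ differ by at most $2\omega$. As $H$ is connected, $|h|$ varies by at most $2v\omega$ on the image of each remaining map.

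For $\tau=2v\omega j$ with $j\in[\omega]$, the sets $Z_\tau=\{x:\tau<|h(x)|\le\tau+2v\omega\}$ are disjoint. Choose $\tau$ with $\sum_{x\in Z_\tau}s_x\le s/\omega$. By Lemma~\ref{lem:local}, the maps whose image meets $Z_\tau$ have total weight at most
\[
 vs^{v/2}\sum_{x\in Z_\tau}\sum_y(\mu_{xy}+\nu_{xy})\le2vs^{v/2}/\omega,
\]
and we discard them too. Set
\[
 U=\{x:h(x)>\tau\},\qquad V=\{x:|h(x)|\le\tau\},\qquad T=\{x:h(x)<-\tau\}.
\]
Then $|U|\le e^{-\tau}\sqrt s$ and $|V|\le e^\tau\sqrt s$, which gives the size bounds because $\omega\le\tau=o(\log M)$. The image of each remaining map lies within $V$ or within $U\cup T$. Balanced non-edges lie inside $T$, since $\tau=o(L)$. Balanced edges within $U\cup T$ join $U$ to $T$, since $\tau\ge\omega$. So the map has type (I) or (II).
\end{proof}

\subsection{The excess of a graph}
At low densities, the cost of finding a copy of $G$ in $G_{n,p}$ will be bounded in terms of its \emph{excess}, $\exc(G)=e_G-\Delta v_G/2$. Note that $2\exc(G)$ is the sum of $\deg x-\Delta$ over the nonisolated vertices.

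\begin{lemma}\label{lem:excess}
Suppose that every edge of $G$ lies in at least two copies of $H$ in $G$. Then:
\begin{enumerate}[label=(\roman*)]
\item $e_G\le C_H\exc(G)$, where $C_H>0$ depends only on $H$;
\item if $e_G=O(M)$, then $\emb(H,G)\le(2\exc(G))^{v/2}+o(M^{v/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) All nonisolated vertices have degree at least $\Delta$. Every copy of $H$ contains a vertex of larger degree, as otherwise it would be a component of $G$ and its edges would lie in no other copy. So every nonisolated vertex can be reached from some $x$ with $\deg x>\Delta$ along a path of length less than $v$ whose other vertices have degree $\Delta$. One such $x$ reaches at most $\Delta^v\deg x\le\Delta^v(\Delta+1)(\deg x-\Delta)$ vertices. Hence $v_G\le2\Delta^v(\Delta+1)\exc(G)$, and (i) follows from $e_G=\exc(G)+\Delta v_G/2$.

(ii) Apply Lemma~\ref{lem:split}, noting that embeddings into $G$ have weight one. By~\eqref{eq:hom}, at most $(2e_{G[V]})^{v/2}$ of them have type (I).

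An embedding of type (II) exists only if $H$ is bipartite, and it sends one vertex class to $U$ and the other to $T$. Let $j_x$ be the number of neighbours of $x$ in $U$, and let $T'=\{x\in T:j_x\ge\Delta\}$. Being regular and bipartite, $H$ has a perfect matching. Choose which of the two classes goes to $T$, then its images in $T'$, and then the images of the matching partners one at a time. The partner of a vertex sent to $x$ has at most $j_x\le2j_x-\Delta$ options. For the last partner, $\Delta-1$ of the $j_x$ options are already occupied, which leaves at most $j_x-\Delta+1\le(2j_x-\Delta)/2$. This factor $1/2$ cancels the choice of class, so at most $\big(\sum_{x\in T'}(2j_x-\Delta)\big)^{v/2}$ embeddings have type (II).

Finally,
\[
 2e_{G[V]}+\sum_{x\in T'}(2j_x-\Delta)\le\sum_{x\in U\cup V}\deg x+\sum_{x\in T'}(\deg x-\Delta)\le2\exc(G)+\Delta|U\cup V|.
\]
Since $|U\cup V|=o(M)$ and $a^{v/2}+b^{v/2}\le(a+b)^{v/2}$ for $a,b\ge0$, this proves (ii).
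\end{proof}

\section{Cliques and regular graphs in $G_{n,p}$}\label{sec:H}

As for progressions, we need to evaluate $\Phi_X$ and to count cores. The first proposition is known~\cite{BGLZ,HMS,LZ2}, but Lemma~\ref{lem:split} gives a quick proof.

\begin{proposition}\label{prop:HPhi}
In each case of Theorem~\ref{thm:H}, we have $\Phi_X(\delta)=(\rho(\delta)+o(1))ML$.
\end{proposition}

Given a constant $C$, call $G\subseteq K_n$ \emph{rigid} if $M/C\le e_G\le CML$ and $\E_G[X]-\E_{G\setminus e}[X]\ge M^{v/2-1}/(CL)$ for every $e\in G$.

\begin{proposition}\label{prop:Hcount}
At most $\binom nkL^{O(m)}$ rigid graphs have $m$ edges and $k$ nonisolated vertices.
\end{proposition}

We will twice use the following estimate. If $2e_G\le n$, then
\begin{equation}\label{eq:sparse}
 \frac{\E_G[X]}{\E[X]}\le(1+o(1))\Big(1+\frac{\emb(H,G)}{M^{v/2}}\Big)+O\Big(\big(1+e_G/M\big)^{v/2}(e_G/n)^{1/\Delta}\Big).
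\end{equation}
To see this, substitute $w_{xy}\le p+\mathbf 1[xy\in G]$ in~\eqref{eq:weight} and expand over the edge sets $J\subseteq H$. The terms $J=\varnothing$ and $J=H$ contribute at most $M^{v/2}+\emb(H,G)$. By~\eqref{eq:hom}, any other $J$ contributes at most
\[
 (2e_G)^{v_J-e_J/\Delta}n^{v-v_J}p^{e_H-e_J}=M^{v/2}(2e_G/M)^{e_J/\Delta}(2e_G/n)^{v_J-2e_J/\Delta},
\]
and $\Delta v_J-2e_J\ge1$ because $H$ is connected.

\subsection{Proof of Proposition~\ref{prop:HPhi}}
In cases (i), (ii), and (iii), respectively, put
\[
 F(\alpha)=0,\qquad F(\alpha)=P_H(\alpha)-1,\qquad F(\alpha)=\frac rc\,g(c\alpha),
\]
where $g(z)=\lfloor z\rfloor+\{z\}^{r-1}$. Then
\begin{equation}\label{eq:rho}
 \rho(\delta)=\min\big\{\alpha+\beta:\alpha,\beta\ge0,\ F(\alpha)+(2\beta)^{v/2}\ge\delta\big\}.
\end{equation}
In case (i) this is clear. In case (ii), $F(\alpha)+(2\beta)^{v/2}$ is convex, so for a given $\alpha+\beta$ it is largest when $\alpha=0$ or $\beta=0$. In case (iii), set $F(\alpha)=t\delta$ and note that $g$ is continuous and increasing, with inverse $\lfloor z\rfloor+\{z\}^{1/(r-1)}$. In all cases $\rho$ is positive and continuous.

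For the upper bound, fix $\delta'>\delta$ and let $(\alpha,\beta)$ attain $\rho(\delta')$. Put $z=\alpha np^\Delta$. Take a clique on $\lfloor\sqrt{2\beta M}\rfloor$ vertices and a disjoint set $U$ of $\lfloor z\rfloor+1$ vertices, and let $T$ consist of the other $n-o(n)$ vertices. Join $\lfloor z\rfloor$ vertices of $U$ to all of $T$, and join the last to $\lfloor\{z\}|T|\rfloor$ vertices of $T$. The resulting graph $G$ has at most $(\alpha+\beta)M$ edges. In~\eqref{eq:weight}, up to errors of $o(1)$, maps into $T$ contribute $1$ and maps into the clique contribute $(2\beta)^{v/2}$. Maps that send a nonempty independent set to $U$ and the other vertices to $T$ contribute at least $F(\alpha)-o(1)$. Hence $\E_G[X]\ge(1+\delta)\E[X]$ and $\Phi_X(\delta)\le\rho(\delta')ML$.

For the lower bound, let $G$ attain $\Phi_X(\delta)$, so that $e_G=O(M)$. In case (i) we have $e_G=o(n)$, and \eqref{eq:sparse} and~\eqref{eq:hom} give $(2e_G/M)^{v/2}\ge\delta-o(1)$, as required. Otherwise apply Lemma~\ref{lem:split}, and define $\alpha$ and $\beta$ by $\alpha M=\sum_{u\in U}\deg u$ and $\beta M=e_{G[V]}$. Then $(\alpha+\beta)M\le e_G+|U|^2=e_G+o(M)$. Maps of type (I) have total weight at most $(2\beta M)^{v/2}$.

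For a map of type (II), the set $A=\varphi^{-1}(U)$ is independent and the weight is $p^{e_H-\Delta|A|}$. Fix $A$ and the images $u_a$ of its vertices. A vertex $b\notin A$ has at most $n$ possible images, and at most $\deg u_a$ for each neighbour $a\in A$. It therefore has at most $n\prod_{a\in A,\,ab\in E(H)}(\deg u_a/n)^{1/\Delta}$. Multiplying over $b$ and summing over the $u_a$, we find that the maps with a given $A$ have total weight at most
\[
 p^{e_H-\Delta|A|}n^{v-|A|}(\alpha M/n)^{|A|}=\alpha^{|A|}M^{v/2}.
\]
In case (ii), these bounds sum to $(1+F(\alpha))M^{v/2}$. In case (iii) we have $|A|\le1$, and for each singleton $A$ we count the maps more carefully. There are at most
\[
 \sum_{u\in U}(\deg u)^{r-1}\le n^{r-1}g(\alpha np^\Delta)
\]
of them, since by convexity the sum is largest when all degrees but one equal $0$ or $n$. So type (II) again has total weight at most $(1+F(\alpha)+o(1))M^{v/2}$.

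Now~\eqref{eq:weight} gives $F(\alpha)+(2\beta)^{v/2}\ge\delta-o(1)$, and~\eqref{eq:rho} gives $e_G\ge(\rho(\delta)-o(1))M$.\qed

\subsection{Proof of Proposition~\ref{prop:Hcount}}
Let $G$ be rigid with $m$ edges, so that $s=O(m)=O(ML)$, and let $xy\in G$. Deleting $xy$ affects only the maps that send an edge of $H$ onto it. As $\mu_{xy}=1/s$, Lemma~\ref{lem:local} gives
\[
 \frac{M^{v/2-1}}{CL}\le\E_G[X]-\E_{G\setminus xy}[X]\le2e_H\,s^{v/2-1}(s\nu_{xy})^{1-1/\Delta}.
\]
Since $1-1/\Delta\ge1/2$, it follows that $\nu_{xy}\ge\gamma/(mL^v)$ for a constant $\gamma>0$. At most $mL^v/\gamma$ pairs satisfy this inequality, and they are determined by the degree sequence. There are at most $\binom nk2^{2m}$ degree sequences, because the nonzero degrees form a composition of $2m$. For each, there are at most $(eL^v/\gamma)^m$ ways to select the edges.\qed

\subsection{Proof of Theorem~\ref{thm:H}}
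Fix $0<\eps<\min\{\delta/4,1/2\}$. By Proposition~\ref{prop:HPhi}, $\Phi_\pm=\Theta(ML)$. Hence $\Phi_-\ge KL$, and all cores are rigid for a suitable $C$. By passing to subsequences, we may assume that one of the following cases holds for all $n$.

\smallskip
\emph{Case 1: $M\ge nL^{-e_H-2}$.} For $m\ge M/C$ we have
\[
 \sum_{k\le2m}\binom nk\le\binom{n+2m}{2m}\le\Big(e+\frac{en}{2m}\Big)^{2m}\le L^{O(m)}.
\]
By Proposition~\ref{prop:Hcount}, at most $L^{O(m)}\le(1/p)^{\eps m/2}$ cores have $m$ edges. Apply Theorem~\ref{thm:main} and Proposition~\ref{prop:HPhi}, and let $\eps\to0$.

\smallskip
\emph{Case 2: $M<nL^{-e_H-2}$.} Now $c=0$. Entropic stability can fail here, so, as in~\cite{BB}, we prune with respect to copies of $H$ and keep track of the number of vertices in the union bound.

For a core $G$, the last term of~\eqref{eq:sparse} is $O(L^{v/2-(e_H+1)/\Delta})=o(1)$, so $\emb(H,G)\ge(\delta-2\eps)M^{v/2}$. Choose a minimal $G'\subseteq G$ with
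\[
 \emb(H,G')\ge\big(\delta-3\eps+\eps e_{G'}/e_G\big)M^{v/2}.
\]
By minimality, each edge of $G'$ lies in $\Omega(M^{v/2-1}/L)$ copies of $H$ in $G'$. Deleting the edge lowers $\E_{G'}[X]$ by at least $1-p$ for each such copy. Also $e_{G'}=\Omega(M)$ by~\eqref{eq:hom}. So $G'$ is rigid, after increasing $C$. Since $M^{v/2-1}/L\to\infty$, Lemma~\ref{lem:excess} applies to $G'$. It gives
\[
 \exc(G')\ge z:=(\delta-4\eps)^{2/v}M/2,
\]
for otherwise part (i) would give $e_{G'}=O(M)$, and part (ii) would contradict the choice of $G'$.

Consider the graphs $G'$ obtained in this way that have $m$ edges and $k$ nonisolated vertices. If there are any, then $b=m-\Delta k/2$ satisfies $b\ge z$ and $m\le C_Hb$. Moreover,
\[
 \binom nk\le\frac{n^k}{k!}=p^{-\Delta k/2}\,\frac{M^{k/2}}{k!}\le p^{-\Delta k/2}e^{\sqrt M}.
\]
By Proposition~\ref{prop:Hcount}, $G_{n,p}$ contains one of them with probability at most
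\[
 \binom nkL^{O(m)}p^m\le e^{\sqrt M}L^{O(b)}p^b\le p^{(1-\eps)z}.
\]
There are only $O(M^2L^2)=e^{o(ML)}$ pairs $(k,m)$. Lemma~\ref{lem:two} now yields
\[
 \eps p^{e_H}e^{-\Phi_+}\le\Pr(\UT)\le e^{-2\Phi_+}+p^{(1-\eps-o(1))z}.
\]
Since $\Phi_+\sim(\delta+\eps)^{2/v}ML/2$, letting $\eps\to0$ completes the proof.\qed

\section{Concluding remarks}

\subsubsection*{Other measures}
The proof of Lemma~\ref{lem:key} does not use independence. It works for any random set $R$ if the maximum is taken over the sets $I$ with $\Pr(I\subseteq R)>0$.

\subsubsection*{Results not revisited}
The paper~\cite{HMS} also treats the Poisson regime, by a separate method. It further describes $G_{n,p}$ conditioned on having many cliques, by combining~\eqref{eq:structure} with a classification of near-optimal plantings. We have not reproved these results.

\end{document}
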